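\documentclass[12pt]{amsart}
\usepackage[top=1in, bottom=1in, left=1.1in, right=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Nash}{\operatorname{Nash}}
\newcommand{\Grass}{\operatorname{Grass}}
\newcommand{\ch}{\operatorname{char}}
\newcommand{\trdeg}{\operatorname{tr.deg}}

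\begin{document}

\title[Nobile's Theorem via Euler operators]{Nobile's Theorem in prime characteristic via Euler operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of a theorem of D.~Duarte and L.~N\'u\~nez-Betancourt: a normal variety that is not modified by its Nash blowup is non-singular. One identity for Euler operators, a consequence of Fermat's Little Theorem, shows directly that the maximal ideal of each point has the right number of generators. The same proof covers weakly normal varieties, and hence $F$-pure ones.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The Nash blowup $\Nash_1(X)$ of a variety $X$ is the closure of the graph of the map that sends a non-singular point to its tangent space. A basic question is whether this construction can leave a singular variety unchanged. A.~Nobile \cite{Nob} proved that it cannot in characteristic zero, and B.~Teissier \cite{Tei} later found an algebraic proof based on a lemma of O.~Zariski \cite{Zar} about derivations.

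In prime characteristic the answer is different, as the cusp in characteristic two shows \cite{Nob}. D.~Duarte and L.~N\'u\~nez-Betancourt \cite[Theorem 3.10]{DNB} discovered that normality rules out such examples. The purpose of this paper is to give a simpler proof of their theorem.

\begin{theoremx}[{see Theorems \ref{ThmNormal} and \ref{ThmZero}}]\label{MainNormal}
If $X$ is a normal variety whose Nash blowup is an isomorphism, then $X$ is non-singular.
\end{theoremx}

Let $(R,\m)$ be the local ring of a closed point of $X$, let $d=\dim X$, and suppose that the characteristic is $p>0$. As in Teissier's work, the hypothesis provides elements $x_1,\ldots,x_d\in\m$ and derivations $\partial_1,\ldots,\partial_d$ of $R$ dual to them. From there, the proof in \cite{DNB} inverts a $p^d\times p^d$ matrix to construct a family of differential operators, uses them to find a basis of $R^{1/p}$ at each prime of height one, deduces from Serre's condition $(S_2)$ that $R^{1/p}$ is free, and concludes by Kunz's Theorem \cite{Kunz}. Nobile's survey \cite{NobNotes} follows the same route, and S.~Saoji's results on higher Nash blowups \cite{Sao} use the theorem as an input. We know of no other proof in the literature.

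We replace all four of these steps by one identity: for every $f\in\m$,
$$
\prod_{i=1}^d\bigl(1-(x_i\partial_i)^{p-1}\bigr)(f)=a^p
\quad\text{for some rational function } a.
$$
The left side lies in $f+(x_1,\ldots,x_d)$, and normality forces $a\in\m$. Hence $\m=(x_1,\ldots,x_d)$ by Nakayama's Lemma.

Normality serves only to extract one $p$-th root, so the argument proves more.

\begin{theoremx}[{see Theorem \ref{ThmWeak} and Corollary \ref{CorFpure}}]\label{MainWeak}
In prime characteristic, a variety is non-singular if and only if it is weakly normal and its Nash blowup is an isomorphism. In particular, an $F$-pure variety whose Nash blowup is an isomorphism is non-singular.
\end{theoremx}

The assertion about $F$-pure varieties is also due to Duarte and N\'u\~nez-Betancourt \cite[Corollary 3.14]{DNB}, who reach it through $D$-simplicity and strong $F$-regularity. Here it needs neither.

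Our tools are classical, and we close by recording where they come from. The passage from the Nash blowup to derivations is Teissier's, and it was brought to prime characteristic in \cite{DNB}. The monomials $x^\alpha$ with exponents less than $p$ already appear in that proof, and they come from the theory of $p$-bases \cite[\S 26]{Mat}. The operator displayed above is a factored form of the projector in N.~Katz's proof of Cartier descent \cite[Theorem 5.1]{Katz}. Its factors are familiar from the study of vector fields with $\theta^p=\theta$ \cite{RS}. Our contribution is the observation that reading this projector modulo $(x_1,\ldots,x_d)$ gives regularity at once. Apart from Nakayama's Lemma, the only result that the proof quotes is a textbook fact about fields, Proposition \ref{PropFields}.

\medskip

\noindent\textbf{Convention: }We work over an algebraically closed field $\KK$. The letter $X$ stands for a reduced and irreducible variety over $\KK$, with dimension $d$ and function field $L$. As in \cite{DNB}, the notation $\Nash_1(X)\cong X$ means that the natural morphism $\Nash_1(X)\to X$ is an isomorphism. Since the singular locus is closed, we test non-singularity at closed points.

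%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Nash blowups and derivations}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This section fixes the definition of the Nash blowup and translates the condition $\Nash_1(X)\cong X$ into a statement about derivations.

Let $G:\Grass_d(\Omega_{X|\KK})\to X$ be the Grassmannian of rank $d$ quotients of the sheaf of differentials. Sections of $G$ over an open set $W$ correspond to locally free quotients of $\Omega_{W|\KK}$ of rank $d$. On the non-singular locus $U$, the sheaf $\Omega_{U|\KK}$ is such a quotient of itself, and so it defines a section $\sigma$ over $U$.

\begin{definition}[\cite{Nob,Tei}]
The \textit{Nash blowup} $\Nash_1(X)$ is the reduced closure of $\sigma(U)$, together with the morphism $\pi:\Nash_1(X)\to X$ induced by $G$.
\end{definition}

\begin{proposition}[{\cite[Theorems II.8.6A and I.4.8A]{Har}}]\label{PropFields}
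For a finitely generated field extension $E\subseteq L$, one has $\dim_L\Omega_{L|E}\geq\trdeg_E L$. Equality holds if and only if $L$ is separably generated over $E$, which is always the case when $E$ is perfect.
\end{proposition}

In particular, $\dim_L\Omega_{L|\KK}=d$, and $\Omega_{L|E}=0$ implies that $L$ is separable algebraic over $E$. The next lemma is the common starting point of \cite{Tei}, of \cite{DNB}, and of this paper. We prove it in full.

\begin{lemma}\label{LemmaDer}
Suppose that $\Nash_1(X)\cong X$, and let $(R,\m)$ be the local ring of a closed point of $X$. There are elements $x_1,\ldots,x_d\in\m$ and $\KK$-derivations $\partial_1,\ldots,\partial_d$ of $L$ such that
\begin{itemize}
\item[(i)] $\partial_i(R)\subseteq R$, $\partial_i(x_i)=1$, and $\partial_i(x_j)=0$ for $j\neq i$;
\item[(ii)] $L$ is separable algebraic over $\KK(x_1,\ldots,x_d)$.
\end{itemize}
\end{lemma}

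\begin{proof}
The inverse of $\pi$ is a section of $G$ over $X$, so it gives a surjection $q:\Omega_{R|\KK}\to R^d$. Since $R=\KK+\m$, the vectors $q(\dd f)$ with $f\in\m$ generate $R^d$. As $R$ is local, some $d$ of them, say $q(\dd x_1),\ldots,q(\dd x_d)$, form a basis. The formula
$$
q(\dd f)=\sum_{i=1}^d\partial_i(f)\,q(\dd x_i)
$$
defines derivations $\partial_i:R\to R$. They extend to $L$ by the quotient rule and satisfy (i).

By (i), the elements $\dd x_1,\ldots,\dd x_d$ are linearly independent in $\Omega_{L|\KK}$, which has dimension $d$. Thus they span it, and $\Omega_{L|\KK(x_1,\ldots,x_d)}=0$. Proposition \ref{PropFields} gives (ii).
\end{proof}

\begin{remark}
In \cite{DNB}, the Nash blowup is defined with rank $d+1$ quotients of the sheaf of principal parts $\mathcal{P}^1_X\cong\cO_X\oplus\Omega_{X|\KK}$. The two definitions agree \cite{Yas}, but one can also get $q$ directly from theirs. It provides a surjection $R\oplus\Omega_{R|\KK}\to R^{d+1}$, so the image of $\Omega_{R|\KK}$ in $(R/\m)^{d+1}$ has dimension at least $d$. By Nakayama's Lemma, projecting to $d$ suitable coordinates gives a surjection $\Omega_{R|\KK}\to R^d$.
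\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Nobile's Theorem for normal and weakly normal varieties}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $\KK$ has prime characteristic $p$. We go straight to the main theorem.

\begin{theorem}\label{ThmNormal}
If $X$ is normal and $\Nash_1(X)\cong X$, then $X$ is non-singular.
\end{theorem}

\begin{proof}
Let $(R,\m)$ be the local ring of a closed point. Take $x_i$ and $\partial_i$ as in Lemma \ref{LemmaDer}, and set $I=(x_1,\ldots,x_d)R$. Since $\dim R=d$, it suffices to show that $\m=I$.

The field $L^p(x_1,\ldots,x_d)$ contains $\KK=\KK^p$. Hence $L$ is separable over it, by Lemma \ref{LemmaDer}(ii). It is also purely inseparable over it, so the two fields are equal. Given $f\in\m$, we can therefore write
$$
f=\sum_{\alpha\in\{0,\ldots,p-1\}^d}a_\alpha^p\,x^\alpha,\qquad a_\alpha\in L,
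$$
where $x^\alpha=x_1^{\alpha_1}\cdots x_d^{\alpha_d}$.

The Euler operator $\theta_i=x_i\partial_i$ is $L^p$-linear, and $\theta_i(x^\alpha)=\alpha_ix^\alpha$. By Fermat's Little Theorem, $1-\theta_i^{p-1}$ kills the terms of the sum with $\alpha_i\neq0$ and fixes the others. Thus,
\begin{equation}\label{EqEuler}
(1-\theta_1^{p-1})\cdots(1-\theta_d^{p-1})(f)=a_0^p.
\end{equation}
Each $\theta_i$ maps $R$ into $I$, so \eqref{EqEuler} shows that $a_0^p\in f+I\subseteq\m$. Since $R$ is normal, $a_0\in R$, and then $a_0\in\m$. It follows that $f\in I+\m^2$.

We have shown that $\m=I+\m^2$, and Nakayama's Lemma gives $\m=I$.
\end{proof}

We now isolate the property of normal rings that was used.

\begin{definition}
Let $R$ be a local ring of $X$.
\begin{itemize}
\item $R$ is \textit{weakly normal} if every $a\in L$ with $a^p\in R$ belongs to $R$.
\item $R$ is \textit{$F$-pure} if there is an $R$-linear map $\phi:R^{1/p}\to R$ with $\phi(1)=1$, where $R^{1/p}=\{a\in\overline{L}\mid a^p\in R\}$.
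\end{itemize}
The variety $X$ is called weakly normal, or $F$-pure, when its local rings at closed points are.
\end{definition}

In characteristic $p$, the first condition is a standard reformulation of the usual notion of weak normality \cite{Yan}.

\begin{theorem}\label{ThmWeak}
The variety $X$ is non-singular if and only if it is weakly normal and $\Nash_1(X)\cong X$.
\end{theorem}

\begin{proof}
If $X$ is non-singular, then it is normal, and $\sigma$ is inverse to $\pi$. For the converse, the proof of Theorem \ref{ThmNormal} applies without change, because normality was used only to pass from $a_0^p\in R$ to $a_0\in R$.
\end{proof}

\begin{corollary}\label{CorFpure}
If $X$ is $F$-pure and $\Nash_1(X)\cong X$, then $X$ is non-singular.
\end{corollary}

\begin{proof}
By Theorem \ref{ThmWeak}, we only need the well-known fact that an $F$-pure ring $R$ is weakly normal (cf.\ \cite[\S 1.2]{BK}). Let $a=u/v$ with $u,v\in R$ and $a^p\in R$. Then $a\in R^{1/p}$ and $v\phi(a)=\phi(u)=u$. Hence $a=\phi(a)\in R$.
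\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Nobile's Theorem in characteristic zero}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In characteristic zero, Theorem \ref{MainNormal} is a case of Nobile's original theorem, which is quoted in \cite{DNB} and does not require normality. We add a proof so that this paper is self-contained in every characteristic. It is a variant of the argument of Teissier and Zariski \cite{Tei,Zar}, and keeps their formal exponential while avoiding the completion of $R$ and the induction on $d$.

\begin{theorem}[\cite{Nob}]\label{ThmZero}
If $\ch(\KK)=0$ and $\Nash_1(X)\cong X$, then $X$ is non-singular.
\end{theorem}

\begin{proof}
Take $R$, $\m$, $x_i$ and $\partial_i$ as in Lemma \ref{LemmaDer}. Set $J=(x_1,\ldots,x_d)R+\m^2$ and $V=\m/J$, so that $R/J=\KK\oplus V$ and $V^2=0$. By Nakayama's Lemma, it suffices to show that $V=0$.

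Let $t=(t_1,\ldots,t_d)$ be variables, and let $\partial_i$ act on $R[[t]]$ through the coefficients. By the Leibniz rule, $\exp(t_i\partial_i)=\sum_{n\geq0}t_i^n\partial_i^n/n!$ is a $\KK[[t]]$-algebra endomorphism of $R[[t]]$. Composing these $d$ maps and reducing the coefficients modulo $J$, we obtain a $\KK$-algebra homomorphism
$$
\tau:R\longrightarrow(R/J)[[t]]=\KK[[t]]\oplus V[[t]].
$$
It sends $x_i$ to $t_i$, and the constant term of $\tau(f)$ is the class of $f$ in $R/J$.

Let $f\in\m$, and write $\tau(f)=g+h$ with $g\in\KK[[t]]$ and $h\in V[[t]]$. By Lemma \ref{LemmaDer}(ii), $x=(x_1,\ldots,x_d)$ is a transcendence basis of $L$. Clearing denominators in the minimal polynomial of $f$ over $\KK(x)$ gives $P\in\KK[t,Z]$, irreducible in $\KK(t)[Z]$, with $P(x,f)=0$. We apply $\tau$ and use $h^2=0$ to get
$$
0=P(t,g+h)=P(t,g)+\frac{\partial P}{\partial Z}(t,g)\,h.
$$
The two terms lie in $\KK[[t]]$ and $V[[t]]$ respectively, so both vanish. Thus $g$ is a root of the separable polynomial $P$, and $\frac{\partial P}{\partial Z}(t,g)\neq0$. Since $V[[t]]$ is a free module over the domain $\KK[[t]]$, we get $h=0$. The constant term of $h$ is the class of $f$ in $V$. Therefore $V=0$.
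\end{proof}

\end{document}
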